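\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}

\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Claim}[Thm]{Claim}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\begin{abstract}
Let $\gamma$ be a mapping class of a surface of any topological type which acts loxodromically on the loop graph. Work of Bavard and Walker provides two $\gamma$-invariant geodesic laminations. We define a stretch factor $\lambda\in(1,\infty]$ and show that the parts of these laminations which cross each other carry projectively invariant transverse measures if and only if $\lambda$ is finite. In that case $\lambda$ is the least possible expansion factor. The measures exist whenever $\gamma$ has a representative of finite entropy. On the other hand, every infinite type surface with an isolated puncture has a loxodromic with no projectively invariant measured lamination.
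\end{abstract}

\title{Measured laminations for loxodromic big mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $S$ be a connected orientable surface without boundary, with an isolated puncture $p$. The fundamental group of $S$ need not be finitely generated. A {\it loop} is an essential simple arc with both ends at $p$. The {\it loop graph} has a vertex for each isotopy class of loops, and an edge for each pair of classes with disjoint representatives. We write $d$ for its distance. An orientation preserving mapping class $\gamma$ fixing $p$ is {\it loxodromic} if $d(\ell,\gamma^n\ell)$ grows linearly in $n$.

When $S$ has finite type, a loxodromic is pseudo-Anosov on a subsurface containing $p$. By Thurston's theory it preserves two transverse measured laminations, which it scales by $\lambda$ and $1/\lambda$, and every homeomorphism in its class has entropy at least $\log\lambda$ (see \cite{FLP}, \cite{Ha}). In infinite type, loxodromics are the usual substitute for pseudo-Anosov classes. So one asks: does a loxodromic have a stretch factor, and does it have invariant measured laminations?

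We recall what is known.

The basic example is the plane minus a Cantor set. There the loop graph is quasi-isometric to Calegari's ray graph, and Bavard \cite{Ba} proved that it is hyperbolic and found a loxodromic. Hyperbolicity holds for other surfaces as well \cite{AFP}, \cite{BW2}. Bavard and Walker \cite{BW1}, \cite{BW2} described the Gromov boundary, and showed that every loxodromic preserves two finite sets of geodesic rays. The closures of these are laminations, but they come with no measures.

Invariant measures are known for maps which are built from them. Examples are the generalized pseudo-Anosov maps of de Carvalho and Hall \cite{dCH} and the affine maps of Hooper \cite{Ho}. Morales and Valdez \cite{MV} used the latter to produce loxodromics on every infinite type surface. Hooper's construction can give one mapping class many different expansion factors, so the most one can expect in general is a least one. Abbott, Miller and Patel \cite{AMP} constructed other loxodromics from shift maps, and Bestvina, Fanoni and Tao \cite{BFT} classified certain classes with no pseudo-Anosov behavior. Recently Bavard, Calegari and Walker \cite{BCW} compared several possible definitions of a stretch factor, and pointed out the lack of analogues of the theorems of Thurston and of Fathi--Shub and Handel.

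We attach a number $\lambda\in(1,\infty]$ to every loxodromic. If it is finite, then both laminations carry transverse measures, scaled by $\lambda$ and $1/\lambda$, and no smaller expansion factor is possible. If it is infinite, there are no such measures. The measures live on those leaves of each lamination which cross the other one; when the two laminations fill $S$, these are all the leaves. We show that $\log\lambda$ is a lower bound for entropy, so the finite case includes every loxodromic that comes from a smooth or Lipschitz map of a closed surface. We also show that the infinite case occurs. Thus the question above has a negative answer in general, and finiteness of $\lambda$ is the only obstruction.

The paper is arranged as follows.

In Section 2 we define $\lambda$, state the main theorem, and prove its easiest part, the lower bound on expansion factors. The method is to close up an arc of one lamination along a ray of the other. This gives a loop, and since $\gamma$ moves loops a long way, the arc is forced to have many crossings.

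In Section 3 we construct the measures, by Patterson's method \cite{P}. The resulting picture resembles Vere-Jones' theory of countable matrices \cite{VJ}, where the growth rate is also the least possible eigenvalue of a positive eigenvector. Section 4 contains the entropy bound. It follows the ideas of Handel's global shadowing \cite{Ha} and Cooper's bounded cancellation \cite{Co}; an approach to entropy through invariant rays and shadowing is sketched in \cite{BCW}. In Section 5 we show that $\lambda$ is the only expansion factor compatible with finite area, and we construct examples with $\lambda=\infty$.

\section{The stretch factor, and a warm-up}

Give $S=\HH/G$ a complete hyperbolic metric for which the limit set of $G$ is the whole circle. Then $p$ is a cusp. Every lift $F$ of a homeomorphism of $S$ extends to a homeomorphism of the closed disk, and the resulting boundary maps depend only on the mapping class \cite{CC}. We call them the lifts of the class, and write $F_*$ for the action on geodesics. For compact $R\subset\HH$, let $\kappa(R)$ be the number of $\theta\in G$ such that $\theta R$ meets $R$. A $G$-orbit has at most $\kappa(R)$ points in $R$.

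Loops satisfy $d(\ell,\ell')\leq i(\ell,\ell')+1$, by surgery (see \cite{HPW}). A {\it ray} is a simple complete geodesic which starts at $p$ and does not end at $p$. An {\it initial segment} is the part of a ray between $p$ and one of its points. We need the following consequence of the work of Bavard and Walker.

\begin{Thm}[\cite{BW1}, \cite{BW2}]
A loxodromic $\gamma$ preserves two non-empty finite sets of rays $C^+$ and $C^-$. Rays in the same set are disjoint, and every ray of $C^+$ crosses every ray of $C^-$.
\end{Thm}

These are the cliques of high-filling rays representing the two fixed points of $\gamma$ in the Gromov boundary. Let $\cL^\pm$ be the closure, in the space of geodesics of $\HH$, of the set of lifts of the rays of $C^\pm$. Its elements are {\it leaves}. Let $\cE^\pm\subset\cL^\pm$ be the open subset of leaves which cross a leaf of $\cL^\mp$, or equivalently a lift of a ray of $C^\mp$.

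\begin{Def}
A {\it transverse measure} on $\cE^\pm$ is a non-zero $G$-invariant Radon measure on $\cE^\pm$. We say $\gamma$ is {\it filling} if every complete geodesic of $S$ crosses a ray of $C^+\cup C^-$. In that case $\cE^\pm=\cL^\pm$, and a transverse measure is a measured lamination in the usual sense.
\end{Def}

A {\it crossing point} is a point where a leaf of $\cL^+$ crosses a leaf of $\cL^-$, or its image in $S$. Lifts of $\gamma$ permute the crossing points and preserve their order along leaves. So $\gamma$ acts on the crossing points in $S$. If $\sigma$ is an arc of a leaf between two crossing points, $F_*\sigma$ denotes the arc between their images.

Put a parabolic point over $p$ at $\infty$ in the upper half-plane, with stabilizer generated by $z\mapsto z+1$. A leaf whose ends are real and more than $1$ apart would cross its own translate. Therefore:
\begin{equation}\label{star}
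\text{no leaf crosses two lifts of one ray which start at the same point.}
\end{equation}
For the same reason, crossing points avoid a neighborhood of $p$. So initial segments of rays of $C^+$ and $C^-$ meet in finitely many points, and the leaves of $\cL^+$ meeting a lifted initial segment of a ray of $C^-$ form a compact subset of $\cE^+$.

Let $g=\gamma^k$ fix every ray, and take $A\in C^+$ and $B\in C^-$. Choose initial segments of $A$ and $B$ which meet, and let $x_0$ be their first common point along $A$. The initial segments ending at $x_0$ meet only there. So they form a loop $u_0$, a unicorn arc in the sense of \cite{HPW}. It is essential because geodesics starting at the same ideal point do not cross. Put $x_s=g^sx_0$. Let $A_s$ be the initial segment of $A$ ending at $x_s$, and $B_s$ the initial segment of $B$ ending at $x_{-s}$. Then
\begin{equation}\label{uni}
A_s\cap B_{-s}=\{x_s\},\qquad u_s:=A_s\cup B_{-s}=g^su_0 .
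\end{equation}
Since $u_1\neq u_0$, the point $x_1$ comes after $x_0$ on exactly one of the two rays. Exchanging the names $C^\pm$ if necessary, we assume this is $A$. Then $A_s$ and $B_s$ increase with $s$. They exhaust $A$ and $B$, because $x_s\in B_0$ and $x_{-s}\in A_0$ for all $s\geq0$. By (\ref{uni}), each point of $A\cap B$ lies between $x_{-s}$ and $x_s$, on both rays, for large $s$.

It follows that the forward $g$-orbit of any crossing point on $B$ stays in an initial segment. This forces the same choice of names for every pair $(A',B)$, and then, symmetrically, for every pair $(A',B')$. So the notation above applies to any pair of rays. Forward $\gamma$-orbits of crossing points on rays of $C^-$, and backward orbits on rays of $C^+$, stay in initial segments. Every statement below has a symmetric version, obtained by exchanging $\gamma$ with $\gamma^{-1}$ and $C^+$ with $C^-$.

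An {\it unstable segment} is an arc in a lift of a ray of $C^+$ which joins two distinct lifts of one ray of $C^-$. {\it Stable segments} are defined symmetrically. For an unstable segment $\sigma$ and a stable segment $\beta$, let $N_n(\sigma,\beta)$ be the number of lifts $F$ of $\gamma^n$ such that $F_*\sigma$ meets $\beta$, or equivalently such that $\sigma$ meets $F_*^{-1}\beta$. In $S$, this is the number of points in which $\gamma^n\sigma$ meets $\beta$.

\begin{Def}
The {\it stretch factor} of $\gamma$ is
$$\lambda=\limsup_{n\to\infty}N_n(\sigma,\beta)^{1/n}.$$
\end{Def}

We will see that it does not depend on $\sigma$ and $\beta$. It is a conjugacy invariant, and it is the same for $\gamma$ and $\gamma^{-1}$.

\begin{Thm}\label{Main}
Let $\gamma$ be a loxodromic with stretch factor $\lambda$. Then $1<\lambda\leq\infty$, and:

\noindent 1. If $\mu$ is a transverse measure on $\cE^+$ with $\gamma_*\mu=\rho\mu$, then $\rho\geq\lambda$.

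\noindent 2. If $\lambda<\infty$, there are transverse measures $\mu^\pm$ on $\cE^\pm$ with $\gamma_*\mu^\pm=\lambda^{\pm1}\mu^\pm$. Each has positive intersection with every loop.

\noindent 3. If $f$ is any homeomorphism representing $\gamma$ and $1<\lambda'<\lambda$, then $f$ has a compact invariant set in $S$ on which its topological entropy exceeds $\log\lambda'$.
\end{Thm}

Parts 2 and 3 together give:

\begin{Coro}
Let $S$ be an open subset of a closed surface. If a loxodromic $\gamma$ is represented by a homeomorphism of the closed surface with finite entropy, for instance a Lipschitz one, then $\lambda<\infty$ and the measures $\mu^\pm$ exist.
\end{Coro}

The proof starts with four claims.

\begin{Claim}\label{return}
A leaf $m\in\cL^+$ which crosses a lift of $B$ crosses at least two.
\end{Claim}

Proof of Claim: This is clear if $m$ is a lift of $A$. So suppose $m$ misses all lifts of $A$ and meets exactly one lift $b$ of $B$. After applying a power of $g$, the crossing lies over $B_0$. Choose $L>0$ with $d(u_0,u_{-L})>2$. No loop is disjoint from $\Gamma=A_0\cup B_L$, since $\Gamma$ contains both $u_0$ and $u_{-L}$.

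A half of $m-b$ projects into a component $V$ of $S-\Gamma$. By (\ref{uni}), $V$ contains a parallel copy of $B_0$ running out to $p$. Suppose $V$ is not a disk, and take a simple closed curve which is essential in $V$. It does not bound a disk in $S\cup\{p\}$, because such a disk would contain the connected graph $\Gamma\cup\{p\}$, and $u_0$ is essential. Joining this curve to $p$ gives a loop in $V$, a contradiction.

So $V$ is a disk, and it lifts to a finite geodesic polygon whose ideal vertices lie over $p$. One of them is the start of $b$. The half of $m$ in this polygon must end at another. An arc joining these two vertices again gives a loop in $V$. \qed

\medskip

Suppose $\tau$ is an arc in a leaf of $\cL^+$ whose ends, and no other points, lie over an initial segment $B'$ of a ray of $C^-$. Come in from $p$ along $B'$, follow $\tau$, and return along $B'$. We call the first and last parts the {\it tails}. Push them to opposite sides of $B'$, the shorter one to the side on which $\tau$ leaves it. The path becomes simple, and it is essential by (\ref{star}). Call this loop $\ell(\tau)$. Define $\ell(\beta)$ symmetrically.

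\begin{Claim}\label{spread}
Let $\beta$ be a stable segment. Let $\tau$ be either an arc in a leaf of $\cL^+$ joining two lifts of one ray of $C^-$, or a lift of a geodesic loop. Then the number of lifts $F$ of $\gamma^n$ such that $F_*^{-1}\beta$ meets $\tau$ tends to infinity with $n$.
\end{Claim}

Proof of Claim: Shortening $\beta$, and $\tau$ in the first case, we may assume that $\ell(\beta)$ and $\ell(\tau)$ are defined. In the second case let $\ell(\tau)$ be the given loop. Since $\gamma$ is loxodromic, $i(\ell(\tau),\gamma^{-n}\ell(\beta))\to\infty$. This intersection number is at most the number of $F$ for which $F_*^{-1}\beta$ with its tails meets $\tau$ with its tails, if any.

For $n\geq0$ the tails of $F_*^{-1}\beta$ lie over fixed initial segments. Only finitely many lifts of these segments meet $\tau$ or its tails, and each carries a tail for at most two $F$. Also $F_*^{-1}\beta$ meets a tail of $\tau$ only if they lie on the same leaf, which happens for at most two $F$. So the tails contribute a bounded amount. \qed

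\medskip

In particular $N_n(\sigma,\beta)\to\infty$, and so $\lambda\geq1$. Claims \ref{return} and \ref{spread} also give, for any stable segment $\beta$:
\begin{equation}\label{cover}
\text{each leaf of $\cE^+$ meets a lift of $g^{-n}\beta$ for all large $n$.}
\end{equation}

A {\it rectangle} is a compact quadrilateral in $\HH$ with two opposite sides on lifts of one ray of $C^+$ and the other two on lifts of one ray of $C^-$. A leaf which meets a rectangle runs across it, from one side to the opposite side. So does a segment which meets it and has no end in it.

\begin{Claim}\label{rect}
Every unstable segment is a side of a rectangle.
\end{Claim}

Proof of Claim: Say the segment lies in a lift $a$ of $A$ and has its ends on lifts of $B$. Let $b_s$ be the lift of $B$ crossing $a$ over $x_s$. As $s\to-\infty$ these points move monotonically in a compact part of $a$. So the $b_s$ converge to a leaf of $\cL^-$ crossing $a$. By the symmetric version of Claim \ref{return}, this leaf crosses a second lift of $A$. So do all the $b_s$ with $s\leq s_0$, for some $s_0$.

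Now apply the lifts of powers of $g$ which fix $a$. We see that for every $s>0$ some second lift of $A$ crosses both $b_{-s}$ and $b_s$. For large $s$ our segment lies in a side of the resulting rectangle. Cut the rectangle down along the lifts of $B$ through the ends of the segment. \qed

\begin{Claim}\label{indep}
The number $\lambda$ does not depend on $\sigma$ or $\beta$, and the upper limit may be taken over multiples of $k$. For any pair $(A,B)$, the numbers $P_n=|A_n\cap B_0|$ satisfy $\limsup P_n^{1/n}=\lambda^k$.
\end{Claim}

Proof of Claim: Let $\sigma'$ be another unstable segment, and $R$ a rectangle with side $\sigma'$. By Claim \ref{spread}, for every large $m$ there is a lift $F_0$ of $\gamma^m$ such that $F_{0*}\sigma$ meets $R$ and has no end in $R$. For all but $2\kappa(R)$ of the $F$ counted by $N_n(\sigma',\beta)$, the segment $F_*^{-1}\beta$ has no end in $R$ either, and so it meets $F_{0*}\sigma$. Thus
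$$N_n(\sigma',\beta)\leq N_{n+m}(\sigma,\beta)+2\kappa(R).$$
This and the symmetric inequality give the independence. Taking $m$ to be a multiple of $k$, and $\sigma'$ a lift of $\gamma^r\sigma$ with $0\leq r<k$, gives the second statement.

Finally let $\sigma\subset A$ join $x_0$ to $x_1$, and let $\beta\subset B$ join $x_0$ to $x_{-1}$. Then $A_n\cap B_0$ is the union of the sets $g^i\sigma\cap g^{-j}\beta$ with $i\leq n-1$ and $j\leq-1$. By (\ref{uni}) these are empty unless $i+j\geq-2$. So
$$N_{k(n-2)}(\sigma,\beta)\leq P_n\leq(n+1)^2\max_{-2\leq t\leq n-2}N_{kt}(\sigma,\beta),$$
and the last statement follows. \qed

\medskip

Proof of Theorem \ref{Main}, Part 1:

Let $R$ be a rectangle with an unstable side $\sigma$ and a stable side $\beta$, and put $\kappa=\kappa(R)$. Write $\mu(\beta)$ for the measure of the set of leaves meeting $\beta$. It is finite, and $\mu(F_*^{-1}\beta)=\rho^n\mu(\beta)$ for each lift $F$ of $\gamma^n$. By (\ref{cover}), $\mu(\beta)>0$.

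The segments $F_*^{-1}\beta$ are the $G$-translates of any one of them, say $\beta_n$. So $\beta_n$ runs across at least $N_n(\sigma,\beta)-2\kappa$ translates of $R$. Each of these crossings has measure $\mu(\beta)$, and a point lies in at most $\kappa$ translates. Hence
$$\kappa\,\rho^n\mu(\beta)\geq\bigl(N_n(\sigma,\beta)-2\kappa\bigr)\mu(\beta).$$
This gives $\rho\geq\lambda$. It also gives $\rho>1$, since $N_n(\sigma,\beta)\to\infty$. So $\lambda>1$ will follow from Part 2.

\section{Main theorem, Part 2}

Assume $\lambda<\infty$, and put $\Lambda=\lambda^k$. By symmetry it is enough to construct $\mu^+$. Fix $A$, $B$ and a lift $b$ of $B$. Let $\cU\subset\cE^+$ be the open set of leaves crossing $b$. Its $G$-translates cover $\cE^+$, by (\ref{cover}). Let $\cU_t$ be the compact set of leaves crossing $b$ over $B_t$. Every compact subset of $\cU$ lies in some $\cU_t$.

Step 1: We find an eigenmeasure on $\cU$. Let $\nu_n$ have a unit mass at each lift of $A$ which crosses $b$ over $A_n$. If $F$ is the lift of $g$ fixing $b$, then
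$$F_*\nu_n=\nu_{n+1},\qquad \nu_n(\cU_t)=P_{n+t}.$$
By Claim \ref{indep} and Patterson's lemma \cite[Lemma 3.1]{P}, there is a non-decreasing positive sequence $w_n$, with $w_{n+1}/w_n\to1$, such that $Z(z)=\sum_{n\geq0}w_nP_nz^{-n}$ is finite for $z>\Lambda$ and tends to infinity as $z$ decreases to $\Lambda$. Put
$$\nu^z=\frac1{Z(z)}\sum_{n\geq0}w_nz^{-n}\nu_n.$$
Then $\nu^z(\cU_0)=1$ and $\nu^z(\cU_t)\leq z^t$ for $t\geq0$. So along some sequence $z\to\Lambda$ these measures converge, against compactly supported functions, to a Radon measure $\nu$ on $\cU$. It is non-zero, because $\cU_0$ is compact. Moreover
$$F_*\nu^z-z\nu^z=\frac{z}{Z(z)}\Bigl(-w_0\nu_0+\sum_{n\geq1}(w_{n-1}-w_n)z^{-n}\nu_n\Bigr).$$
This tends to zero on each $\cU_t$, since $Z(z)\to\infty$ and $w_{n-1}/w_n\to1$. Thus $F_*\nu=\Lambda\nu$.

Step 2: We show that $\nu$ and $\theta_*\nu$ agree on $\cU\cap\theta\,\cU$, for each $\theta\in G$. Let $\chi$ be continuous with compact support in this set. A lift $a$ of $A$ contributes equally to $\nu_n(\chi)$ and $\theta_*\nu_n(\chi)$, unless the point of $a$ over $x_n$ lies on the arc of $a$ between $b$ and $\theta b$. For $a$ in the support of $\chi$ these arcs lie in a fixed compact set. The points over $x_n$ form a single orbit. So
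$$|\nu_n(\chi)-\theta_*\nu_n(\chi)|\leq C$$
with $C$ independent of $n$. Since $P_n\to\infty$ and $Z(z)\to\infty$, the ratio $Z(z)^{-1}\sum w_nz^{-n}$ tends to zero. Hence $\nu(\chi)=\theta_*\nu(\chi)$.

The translates of $\nu$ therefore fit together to give a transverse measure $\mu_0$ on $\cE^+$, with $g_*\mu_0=\Lambda\mu_0$. The measure
$$\mu^+=\sum_{j=0}^{k-1}\lambda^{-j}\gamma_*^j\mu_0$$
satisfies $\gamma_*\mu^+=\lambda\mu^+$.

Step 3: Let $\tau$ be a lift of a geodesic loop, and $R$ a rectangle. By the symmetric version of Claim \ref{spread}, the number of lifts $F$ of $\gamma^n$ such that $\tau$ meets an unstable side of $F_*R$ tends to infinity. The stable sides of these rectangles lie over fixed initial segments, so $\tau$ meets a bounded number of them. Hence $\tau$ passes through both unstable sides of some $F_*R$. It then crosses every leaf of $\cE^+$ which meets $F_*R$, and these have positive measure, as we saw in Part 1.

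\section{Main theorem, Part 3}

The homeomorphism $f$ need not respect the laminations, and we have no control over it outside compact sets. We will trap orbits between lifts of the images of one loop.

Fix $A$, $B$ and $x_0$, and replace $k$ by a multiple so that $d(u_0,u_1)>6$. Put $\varphi=f^k$. In this section lifts are homeomorphisms of the closed disk. A {\it wall of level $s$} is a lift of $\varphi^s(u_0)$. Walls of the same level are disjoint, and the closure of each cuts the closed disk in two. The {\it straightening} of a wall is the lift of $u_s$ with the same ends.

Step 1: Let $a$ be a lift of $A$. List its points over $B_{-s}-\{x_s\}$ in order as $y^s_1,y^s_2,\dots$. At $y^s_i$ it crosses the straightening of a wall $V^s_i(a)$ of level $s$, and it meets this straightening nowhere else. Neither end of $a$ is an end of the wall: for the start of $a$ use (\ref{star}), and the other end does not lie over $p$. So $V_i^s(a)$ separates the ends of $a$. Let $H^{s,+}_i(a)$ and $H^{s,-}_i(a)$ be its open sides, facing the end and the start of $a$ respectively.

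At most two of the walls $V_i^s(a)$, for fixed $s$ and $a$, end at any one point. Otherwise two of them differ by a parabolic fixing that point, and $a$ crosses its own translate, as in (\ref{star}).

Define $\psi$ by $y_i^{s+1}=y^s_{\psi(i)}$. This does not depend on $s$ or $a$. We have
\begin{equation}\label{expand}
\psi(i+1)-\psi(i)\geq2 .
\end{equation}
To see this, let $\sigma$ join $y_i^0$ to $y^0_{i+1}$. Together with its tails it meets only two lifts of $u_0$, so $d(\ell(\sigma),u_0)\leq3$. If (\ref{expand}) failed, the same would hold for $g\,\ell(\sigma)$, and then $d(u_0,u_1)\leq6$.

\begin{Claim}\label{trap}
There is a $D$ such that, for every lift $F$ of $\varphi^n$ with $n\geq0$,
$$F\bigl(H^{s,\pm}_{i\pm D}(a)\bigr)\subset H^{s,\pm}_{\psi^n(i)\pm D}(F_*a).$$
For the lower sign we assume $i>D$.
\end{Claim}

Proof of Claim: The wall $V=V_i^1(a)$ consists of a compact arc and two ends lying in small horoballs. The compact arc meets finitely many walls of level $0$, and a wall of level $0$ which enters one of the horoballs ends at its center. All walls of level $1$ are equivalent under $G$. So the set $J$ of those $j$ for which the closures of $V$ and $V_j^0(a)$ meet has at most $D$ elements, with $D$ independent of $i$ and $a$.

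The set $J$ is an interval, since the $V_j^0(a)$ are nested. It contains $\psi(i)$, since $V$ and $V^0_{\psi(i)}(a)$ share an end, namely the start of the lift of $B$ through $y_i^1$. Thus $V$ lies between the walls of level $0$ with indices $\psi(i)\pm D$, and
$$H_i^{1,\pm}(a)\subset H^{0,\pm}_{\psi(i)\mp D}(a)$$
whenever the index on the right is positive.

A lift $F$ of $\varphi$ carries $V^s_i(a)$ to $V_i^{s+1}(F_*a)$. So the same inclusion holds between any two consecutive levels, and (\ref{expand}) gives
$$F\bigl(H^{s,\pm}_{i\pm D}(a)\bigr)\subset H^{s,\pm}_{\psi(i\pm D)\mp D}(F_*a)\subset H^{s,\pm}_{\psi(i)\pm D}(F_*a).$$
Now iterate. \qed

\medskip

Note that $F_*$ sends the point $y_i^s$ of $a$ to the point $y^s_{\psi^n(i)}$ of $F_*a$. So the claim says that a half-plane which is $D$ walls beyond a crossing point is carried beyond the image of that point. Take $D$ large enough for the symmetric version also.

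Step 2: We build a compact box. Let $R$ be a rectangle with sides over $A$ and $B$, and put $e=D+9$. By Claim \ref{spread}, infinitely many lifts of $A$ and of $B$ run across $R$. Choose such lifts $a_{-e},\dots,a_{-1},a_1,\dots,a_e$ of $A$, in order, and likewise $b_{-e},\dots,b_{-1},b_1,\dots,b_e$ of $B$. Take $c\geq1$ so large that the arcs $a_j\cap R$ and $b_j\cap R$ lie over the interiors of $A_c$ and $B_c$.

Let $X_j$ be the wall of level $-c$ whose straightening contains $b_j\cap R$. It is one of the walls $V^{-c}_i(a)$ for every lift $a$ of $A$ meeting $R$. Symmetrically, let $Y_j$ be the wall of level $c$ whose straightening contains $a_j\cap R$. The straightenings of $X_i$ and $Y_j$ cross transversely at $b_i\cap a_j$. They meet nowhere else, since $A_{-c}\cap B_{-c}=\emptyset$ and two geodesics cross at most once.

Let $W^+$ and $W^-$ be the open sides of $X_e$ and $X_{-e}$ facing away from each other. At most eight of the $Y_j$ share an end with $X_e$ or $X_{-e}$. Choose $Y_j$ and $Y_{-j'}$ which do not, with $D<j,j'\leq e$, and let $U^+$ and $U^-$ be their open sides facing away from each other. Put $W=W^+\cup W^-$ and $U=U^+\cup U^-$.

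The ends of each of $\partial U^\pm$ link the ends of each of $\partial W^\pm$. So $\partial U^+$ and $\partial U^-$ both run from $W^+$ to $W^-$, and the open ideal intervals of the four half-planes cover the circle. Therefore
$$Q=\HH-(U\cup W)$$
is compact.

Let $\sigma\subset a_1$ join $b_{-1}$ to $b_1$, and let $\beta\subset b_1$ join $a_{-1}$ to $a_1$. Call a lift $F$ of $\varphi^n$ {\it good} if $F_*\sigma$ meets $\beta$, and neither $F_*\sigma$ nor $F_*^{-1}\beta$ has an end in $R$. The number $\mathcal N$ of good lifts is at least $N_{kn}(\sigma,\beta)-4\kappa(R)$. For a good lift the ends of $F_*\sigma$ lie beyond $R$, on opposite sides. By Claim \ref{trap}, $F$ carries $W^+$ into one of $W^\pm$, and $W^-$ into the other. Symmetrically, $F^{-1}(U)\subset U$.

Step 3: Let $F_1,\dots,F_r$ be good lifts of $\varphi^n$. The image of the line $\partial U^+$ under $F_r\cdots F_1$ meets both $W^+$ and $W^-$, so it has a point outside $W$. Thus there are points $q_j=F_jq_{j-1}$ with $q_0\notin U$ and $q_r\notin W$. The inclusions above force every $q_j$ to lie in $Q$. By compactness, every bi-infinite sequence of good lifts has such an orbit in $Q$. These orbits project into the compact set $K_0\subset S$ of points whose whole $\varphi^n$-orbit stays in the image of $Q$. Extend each of the $\mathcal N^r$ words of length $r$ to a bi-infinite sequence, and choose one orbit for it.

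Let $Q'$ be the closed $1$-neighborhood of $Q$, and $M=\kappa(Q')$. This does not depend on $n$. Let $2\eta$ be less than the distance that any non-trivial element of $G$ moves any point of $Q'$. Choose $\epsilon<\min(1,\eta)$ so that lifts of $\varphi^n$ send $\epsilon$-close points of $Q'$ to $\eta$-close points.

Suppose the orbits $(q_j)$ and $(q_j')$ of two words $(F_j)$ and $(F_j')$ are $\epsilon$-close in $S$ for $0\leq j\leq r$. Then $\theta_jq_j'$ is $\epsilon$-close to $q_j$, where each $\theta_j$ is one of $M$ elements of $G$. The points $F_j\theta_{j-1}q'_{j-1}$ and $\theta_jF'_jq'_{j-1}$ have the same image in $S$, and both are $\eta$-close to $q_j$. So they are equal, and $F_j\theta_{j-1}=\theta_jF_j'$. Hence there are at most $M^{r+1}$ possible words $(F_j')$ for a given word $(F_j)$.

So $K_0$ contains at least $\mathcal N^r/M^{r+1}$ orbit segments which are pairwise $\epsilon$-separated, and $\varphi^n$ has entropy at least $\log(\mathcal N/M)$ on $K_0$. The set $\bigcup_{0\leq t<kn}f^t(K_0)$ is compact and $f$-invariant, and $f$ has entropy at least
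$$\frac1{kn}\log\frac{N_{kn}(\sigma,\beta)-4\kappa(R)}{M}$$
on it. By Claim \ref{indep} this exceeds $\log\lambda'$ for suitable $n$. This completes the proof of Theorem \ref{Main}. \qed

\section{Finite area, and loxodromics with no invariant measured lamination}

Transverse measures $\mu^\pm$ on $\cE^\pm$ define a product measure on the crossing points, which descends to $S$. Call its total mass the {\it area} of the pair.

\begin{Thm}\label{Area}
If $\gamma_*\mu^\pm=\rho^{\pm1}\mu^\pm$ and the pair has finite area, then $\rho=\lambda$.
\end{Thm}

\begin{Thm}\label{Example}
If $S$ has infinite type, there is a filling loxodromic $\gamma$ which takes no non-zero measured lamination on $S$ to a multiple of itself. Its stretch factor is infinite.
\end{Thm}

Proof of Theorem \ref{Area}: We know that $\rho\geq\lambda>1$. The class $\gamma$ preserves area, and the image of a rectangle $R$ has positive area. By recurrence for a finite invariant measure, the sum of the areas of $F_*R\cap R$, over the lifts $F$ of $\gamma^n$, does not tend to zero. Each term is at most $\rho^{-n}$ times the area of $R$.

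If $F_*R$ meets $R$, then either a corner of one lies in the other, or an unstable side of one meets a stable side of the other. So the number of non-zero terms is at most
$$8\kappa(R)+\sum\bigl(N_n(\sigma,\beta)+N_{-n}(\sigma,\beta)\bigr),$$
where the sum is over the sides of $R$. The numbers $N_{-n}$ are bounded, since the segments $\gamma^n\beta$ stay in fixed initial segments. Hence $\rho\leq\lambda$. \qed

\medskip

Proof of Theorem \ref{Example}: Morales and Valdez \cite{MV} construct two locally finite multicurves $\cM_0$ and $\cM_1$, in minimal position, which cut $S$ into finite polygons with at most one puncture each. They prove that $T_1^NT_0^{-N}$ is loxodromic for every $N\geq1$, where $T_j$ is the right multitwist about $\cM_j$. We take the curves to be geodesic; then every complete geodesic crosses one of them. Call two of the curves {\it neighbors} if they cross. This defines an infinite, connected, locally finite graph.

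We use the annular distance $d_e(x,y)$ between loops or closed geodesics which cross a simple closed geodesic $e$ \cite{MM}. There is a universal constant $K$ with the following standard properties. Each involves only a subsurface of finite type.

\begin{itemize}
\item[(a)] If $x$ and $y$ are disjoint then $d_e(x,y)\leq K$.
\item[(b)] If a multitwist $T$ has exponent $\pm m$ on $e$, then $d_e(x,Tx)\geq m-K$.
\item[(c)] If $d_e(x,e')\geq K$ for a simple closed geodesic $e'$, then $x$ crosses $e'$ and $d_{e'}(x,e)\leq K$. This is Behrstock's inequality \cite{Be}; see \cite{Man} for uniform constants.
\item[(d)] If $d_e(x,y)\geq K$, then $e$ is homotopic into $x\cup y$, since two lifts cross twice in the annular cover.
\end{itemize}

Fix an integer $N\geq9K$. Give each curve $e$ an exponent $m(e)\geq N$, with $m$ unbounded. Let $\widehat T_j=\prod_{e\in\cM_j}T_e^{m(e)}$ and $\gamma=\widehat T_1\widehat T_0^{-1}$.

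Step 1: We choose $m$ so that $\gamma$ is loxodromic. The loop graph is $\delta$-hyperbolic, and an isometry $h$ with $d(\ell,h^2\ell)>d(\ell,h\ell)+2\delta$ is loxodromic \cite[Chapter 9, Lemma 2.2]{CDP}. This inequality holds for a given loop $\ell$ and some power $h=(T_1^NT_0^{-N})^n$. Only finitely many curves meet the loops which occur in computing $h^2\ell$. Put $m(e)=N$ for these. Then the same inequality holds for $\gamma^n$.

Step 2: Suppose $\gamma_*\mu=\rho\mu$ for a measured lamination $\mu$. For a multitwist $T$ whose exponents $\pm m(e)$ all have the same sign, and a simple closed curve $y$,
$$\sum_e m(e)\,i(\mu,e)\,i(e,y)\leq i(T\mu,y)+i(\mu,y).$$
For curves $\mu$ this is \cite[Proposition 3.4]{FM}. It follows for laminations by doubling a finite type subsurface which contains $y$ and the curves $e$ meeting it, and using continuity.

Let $e_0\in\cM_0$ and $e_1\in\cM_1$ be neighbors, and put $\mu'=\widehat T_0^{-1}\mu$. Since $\widehat T_1\mu'=\rho\mu$, we have $i(\mu',e_0)=i(\mu,e_0)$ and $i(\mu',e_1)=\rho\,i(\mu,e_1)$. The inequality gives
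$$m(e_0)\,i(\mu,e_0)\leq(\rho+1)\,i(\mu,e_1),\qquad \rho\,m(e_1)\,i(\mu,e_1)\leq(\rho+1)\,i(\mu,e_0).$$
If $\mu\neq0$ then it crosses some curve, and hence, by these inequalities, every curve. But then $m(e_0)m(e_1)\leq(\rho+1)^2/\rho$ for all neighbors, and $m$ is bounded. So $\mu=0$.

Step 3: We show that $\gamma$ is filling. Let $u_0$ be the loop of Section 2 for some pair of rays of $\gamma$. Define $v_{2n}=\gamma^nu_0$ and $v_{2n+1}=\widehat T_0^{-1}v_{2n}$. Thus $v_{t+1}$ is obtained from $v_t$ by twisting about $\cM_t$, with the index read mod $2$. For each curve $e$ fix a neighbor $e^*$, and put $\mathrm{tw}_e(x)=d_e(x,e^*)$. By (a) and (c), for any neighbor $e'$ of $e$,
\begin{equation}\label{beh}
\text{if }\mathrm{tw}_e(x)\geq4K,\text{ then $x$ crosses $e'$ and }\mathrm{tw}_{e'}(x)\leq2K.
\end{equation}

Suppose $e\in\cM_t$ crosses $v_t$. Call the pair $(e,t)$ {\it forward} if $\mathrm{tw}_e(v_{t+1})\geq4K$, and {\it backward} if $\mathrm{tw}_e(v_t)\geq4K$. By (b) it is at least one of these. By (\ref{beh}), if $(e,t)$ is forward then so is $(e',t+1)$, for every neighbor $e'$. Likewise, if $(e,t)$ is backward then so is $(e',t-1)$.

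Both kinds occur. Indeed every $v_t$ crosses some curve. If no pair were backward, there would be forward pairs with $t$ arbitrarily negative. Passing repeatedly to neighbors, we would find arbitrarily many curves crossing $v_0$, which is impossible. The argument for forward pairs is symmetric.

So for any neighbors $e_0\in\cM_0$ and $e_1\in\cM_1$, and all large $n$, the pair $(e_1,2n-1)$ is forward and the pair $(e_0,-2n)$ is backward. By (\ref{beh}),
$$d_{e_j}(\gamma^nu_0,\gamma^{-n}u_0)\geq2K\qquad(j=0,1).$$
By (d), every curve of $\cM_0\cup\cM_1$ is homotopic into the union of two of the geodesic loops $\gamma^nu_0$.

Each $\gamma^nu_0$ is homotopic to a union of initial segments of two rays. So a geodesic which crosses no ray crosses none of these loops. It is not one of them, since each is crossed by another. It is therefore disjoint from them all, and so it crosses no curve of $\cM_0\cup\cM_1$. There is no such geodesic, and $\gamma$ is filling.

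If $\lambda$ were finite, Part 2 of Theorem \ref{Main} would now give a measured lamination scaled by $\gamma$, contradicting Step 2. Hence $\lambda=\infty$. \qed

\end{document}
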